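\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\mO}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
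\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exact cokernel distributions for random isometries]{Exact cokernel distributions for random isometries of lattices over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yu found the limiting distribution of $\mathrm{cok}(A_n-I_n)$ for Haar-random $A_n\in\mathrm{SO}_n(\mathbb Z_p)$, including $p=2$. We determine this distribution exactly for every $n$, on both determinant components and together with the pairing on the torsion. The formula extends to the self-dual part of the cokernel for every integral lattice over every non-archimedean local field. It equals a universal law, depending only on the values of the quadratic form modulo integers, times an explicit function of the number of generators. We find the total variation distance to the universal law up to absolute constants; for $\mathrm{SO}_n(\mathbb Z_2)$ it has order $2^{-n^2/4}$. Finally, we show that a corrected form of linearization holds for the standard lattice if and only if $2$ is a unit or a uniformizer.
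\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Throughout, $K$ is a non-archimedean local field of any characteristic, with valuation $\val$, ring of integers $\cO$, maximal ideal $\fp=\pi\cO$ and residue field $k$ of order $q$. We normalize $|\pi|=q^{-1}$. For a finitely generated $\cO$-module $M$, put $d(M)=\dim_kM/\fp M$. The transpose of a matrix $B$ is $B^\top$, and $\Alt_n(R)$ is the set of skew-symmetric $n\times n$ matrices over $R$ with zero diagonal.

\subsection{The orthogonal model and its linearization}

Friedman and Washington \cite{FW89} showed that $\cok(A-I_n)$ for random $A\in\GL_n(\Z_p)$ has the same limiting law as the cokernel of a random element of the Lie algebra. Lipnowski, Sawin and Tsimerman \cite{LST20} proved such a \emph{linearization} theorem for symplectic similitudes. For orthogonal groups the linear model is a random alternating matrix. Bhargava, Kane, Lenstra, Poonen and Rains \cite{BKLPR15} showed that its cokernel follows, in the limit, the laws of Delaunay \cite{Del01}.

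On the group side, Rudvalis and Shinoda computed the law of the dimension of the fixed space in a finite orthogonal group; see \cite{FS16}. Feng, Landesman and Rains \cite[Sections 4 and 5]{FLR23} combined this with a Markov property to prove convergence to the law of \cite{BKLPR15} for unimodular quadratic forms with values in $\Z_p$; see also \cite[Section 9.1]{EL23}. These results do not cover $\mO_n(\Z_2)$, whose lattice is odd.

Lee and Yu \cite{LY26} treated the standard lattice $\Z_p^n$ by the moment method. They proved linearization for odd $p$. For $\SO_n(\Z_2)$ they found new limiting laws $\mu_{2,0}$ and $\mu_{2,1}$, for even and odd $n$ respectively, which differ from those of the alternating model \cite[Theorem 1.4]{LY26}. Their argument gives no rate of convergence, and it uses results specific to unimodular lattices over $\Z_2$.

We compute the distribution itself, without moments. This yields the exact law and the true rate of convergence, for all lattices and all local fields at once.

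\subsection{Notation}\label{Sub12}

For integers $j\ge i\ge0$, put
$$
(q)_j=\prod_{l=1}^j(1-q^{-l}),\qquad [j]_i=\prod_{l=0}^{i-1}(q^{j-l}-1),\qquad c_j=\prod_{l=1}^{\lceil j/2\rceil}(1-q^{1-2l}),\qquad c_\infty=\lim_{j\to\infty}c_j.
$$
A uniform symmetric $j\times j$ matrix over $k$ is invertible with probability $c_j$, and so is a uniform alternating one when $j$ is even \cite{Mac69}. Let $\mathsf S_j(y)$ and $\mathsf A_j(y)$ be the sums of $y^{\rank S}$ over the symmetric and the alternating $j\times j$ matrices $S$ over $k$. The constants implied by $\ll$ and $\asymp$ are absolute. A finite module is \emph{square} if it is isomorphic to $G\oplus G$ for some $G$.

\subsubsection*{Lattices and cokernels}
Let $(V,Q)$ be a quadratic space of dimension $n\ge1$ over $K$ whose polar form $\ip xy=Q(x+y)-Q(x)-Q(y)$ is nondegenerate. Let $L\subset V$ be a lattice of rank $n$ which is \emph{integral}, meaning $\ip LL\subset\cO$, and let $L^\#\supset L$ be its dual. Inside the isometry group $\mO(L)$ we have the open normal subgroup
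$$
\tO(L)=\{A\in\mO(V):(1-A)L^\#\subset L\}.
$$
For $A\in\mO(V)$ define
$$
C(A)=L/\bigl(L\cap(1-A)L^\#\bigr).
$$
If $A\in\mO(L)$, this is the image of $L/(1-A)L$ in $L^\#/(1-A)L^\#$. If $L$ is unimodular, then $\tO(L)=\mO(L)$ and $C(A)=\cok(A-1)$. When $\operatorname{char}K\ne2$, the \emph{standard lattice} is $\cO^n$ with $Q(x)=\frac12\sum x_i^2$; its isometry group is $\mO_n(\cO)$.

We will see that $C(A)\cong\cO^{\delta(A)}\oplus M_A$, where $\delta(A)=\dim\ker(1-A)$ and the finite module $M_A$ has a canonical perfect skew-symmetric pairing $\lambda_A$ with values in $K/\cO$. Put $X(A)=(\delta(A),M_A,\lambda_A)$. We have $A\in\SO(V)$ exactly when $\delta(A)\equiv n\pmod2$.

\subsubsection*{The universal laws}
Let $\bD=\{x\in K/\cO:2x=0\}$, made into an $\cO$-module by $a*x=a^2x$. The map
$$
\phi:L\to\bD,\qquad \phi(x)=Q(x)+\cO,
$$
is $\cO$-linear. Write $D$ for its image and $L_0$ for its kernel. Note that $D=0$ if $q$ is odd. For $x\in K/\cO$, let $\ord(x)$ be the least $j\ge0$ with $\pi^jx=0$, and put $J(D)=\{\ord(x):0\ne x\in D\}$. Define $\omega,\ve\in\{0,1\}$ by
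$$
\omega=1\iff1\in J(D),\qquad \ve=1\iff2\in J(D).
$$

A \emph{triple} $X=(\delta,M,\lambda)$ consists of $\delta\in\{0,1\}$, a finite $\cO$-module $M$ and a perfect skew-symmetric pairing $\lambda:M\times M\to K/\cO$. Triples are taken up to isomorphism. Put $\rho(X)=\delta+d(M)$. The map $x\mapsto\lambda(x,x)$ is a homomorphism $M\to\bD$; call its image $D_\lambda$. Let $n_D(X)$ be the number of $y\in D^\delta$ with $D_\lambda+\cO*y=D$. For $\delta=0$ this is $1$ if $D_\lambda=D$ and $0$ otherwise. Define
\begin{equation}\label{eq1a}
w_D(X)=\frac{n_D(X)}{(1-q^{-1})^\delta}\,\frac{|M|^{1-\delta}}{|\Aut(M,\lambda)|},\qquad
\mu_D(X)=\frac{c_\infty}{2^{1+\omega}|D|}\,w_D(X).
\end{equation}
For $D=0$, this is the equal mixture of Delaunay's laws of ranks $0$ and $1$.

\subsubsection*{The correction factor}
The \emph{radical} of a quadratic space $U$ over $k$ is $\{x:Q(x)=0,\ \ip xU=0\}$, and the \emph{rank} of $U$ is the codimension of the radical. The \emph{type} of $U$ is $0$ if the rank is odd. If the rank is even, the type is $1$ when the quotient by the radical is hyperbolic (or zero) and $-1$ otherwise. Let $h$ and $\tau$ be the rank and type of $L_0/\fp L_0$, and put $m=\lfloor h/2\rfloor$.

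Fix a coset $\mc C$ of $\tO(L)$ in $\mO(L)$. For any $A\in\mc C$, put
$$
t=d\bigl((1-A)(L^\#/L)\bigr),\qquad N=n-t-\omega-\ve,\qquad u=N+\ve-h.
$$
Thus $t=0$ for $\mc C=\tO(L)$. We will see that $N,u\ge0$, and that $h$ is odd if $\ve=1$. Define $\Phi(y)=\sum_i\gamma_iy^i$ by
\begin{equation}\label{eq1b}
\Phi(y)=\begin{cases}
\mathsf S_u(y),&h=0,\\[2pt]
(1-y)(1+\tau q^my)\,\mathsf S_u(\tau q^my)\prod_{i=1}^{m-1}(1-q^{2i}y^2),&h=2m\ge2,\\[2pt]
(1-y)\,\mathsf A_u(q^{m+1}y)\prod_{i=1}^{m}(1-q^{2i}y^2),&h=2m+1,\ \ve=0,\\[2pt]
\mathsf A_u(q^{m}y)\prod_{i=0}^{m-1}(1-q^{2i}y^2),&h=2m+1,\ \ve=1.
\end{cases}
\end{equation}
Finally, put
\begin{equation}\label{eq1c}
\zeta=\frac{\prod_{i=1}^m(1-q^{-2i})}{1+\tau q^{-m}},\qquad
\beta_s=\frac{(q)_N}{c_\infty\zeta}\sum_{i=0}^s\frac{(-1)^i\gamma_i}{[N]_i}\quad(0\le s\le N),
\end{equation}
and $\beta_s=0$ for all other integers $s$.

\subsection{Main results}

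\begin{thm}\label{thm1a}
Let $L$ be an integral lattice of rank $n\ge1$, and let $A$ be Haar-random in a coset $\mc C$ of $\tO(L)$ in $\mO(L)$.
\begin{enumerate}
\item The function $\mu_D$ is a probability law on triples, and it gives mass $1/2$ to each value of $\delta$.
\item Almost surely $\delta(A)\le1$, and for every triple $X$,
$$
\bP(X(A)\cong X)=\mu_D(X)\,\beta_{n-t-\rho(X)}.
$$
\item If $Q(L)\not\subset\fp$, then $\bP(\delta(A)=0)=\bP(\delta(A)=1)=1/2$.
\end{enumerate}
\end{thm}

In particular, given the number of generators of $C(A)$, the law of $X(A)$ is exactly the corresponding conditional law of $\mu_D$, whatever the rank of $L$. The next theorem measures the remaining discrepancy in total variation.

\begin{thm}\label{thm1b}
In the setting of Theorem \ref{thm1a},
$$
\dTV(X(A),\mu_D)\asymp q^{-e},\qquad
e=\begin{cases}m(m+1+u),&h=2m,\\(m+1)(m+1+2\lceil u/2\rceil),&h=2m+1.\end{cases}
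$$
If $D\ne0$, conditioning both laws on a value of $\delta$ leaves the distance unchanged.
\end{thm}

Averaging over cosets, the distance for the whole group $\mO(L)$ is $\ll q^{-\lfloor(h+1)^2/4\rfloor}$. If $h\ge1$, then $e\ge h+u$, so the distance for $\tO(L)$ is $\ll q^{1-n}$ however degenerate $L$ is modulo $\fp$. For the standard lattice over $\Z_2$ we obtain the following exact form of \cite[Theorem 1.4]{LY26}. It also covers the determinant $-1$ component $\mO_n^-(\Z_2)$.

\begin{cor}\label{cor1c}
Let $n\ge1$, let $A_n$ be Haar-random in $\SO_n(\Z_2)$ or in $\mO_n^-(\Z_2)$, and define $\delta\in\{0,1\}$ by $\det A_n=(-1)^{n-\delta}$. Compute $\beta_s$ from \eqref{eq1b} and \eqref{eq1c} with
$$
q=2,\quad \ve=0,\quad N=n-1,\quad u=\mathbf 1_{4\mid n},\quad h=n-1-u,\quad \tau=\operatorname{sgn}\operatorname{Re}\bigl((1+\sqrt{-1})^n\bigr).
$$
Then for every finitely generated $\Z_2$-module $C$,
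$$
\bP(\cok(A_n-I_n)\cong C)=\mu_{2,\delta}(C)\,\beta_{n-d(C)}.
$$
Moreover, $\dTV(\cok(A_n-I_n),\mu_{2,\delta})\asymp2^{-n^2/4}$.
\end{cor}

We now turn to linearization. Every $A\in\tO(L)$ automatically satisfies $(1-A)L^\#\subset L_0$ (see Lemma \ref{lem5a}). As in the construction of smooth integral models \cite{GY00,Cho15}, we impose this congruence on the Lie algebra too. With $\mathrm{sp}$ the spinor norm, put
\begin{align*}
\mathfrak g(L)&=\{B\in\mathrm{End}(V):\ip z{Bz}=0\text{ for all }z\in V,\ BL^\#\subset L_0\},\\
\mc G(L)&=\{A\in\tO(L)\cap\SO(V):\val(\mathrm{sp}(A))\text{ is even}\}.
\end{align*}
For $\Z_2^n$, the first set consists of the alternating matrices with even column sums.

\begin{thm}\label{thm1d}
Let $L$ run through a sequence of integral lattices with the same $D$, with $h\ge1$, and with ranks of fixed parity tending to infinity. Let $A\in\mc G(L)$ and $B\in\mathfrak g(L)$ be Haar-random.
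\begin{enumerate}
\item If $Q(L)\subset\fp^{-1}$, then $C(A)$ and $L/BL^\#$ converge to the same law.
\item Otherwise, $C(A)$ converges to a law under which the torsion is not square with positive probability. Hence no model by alternating matrices has this limiting law.
\end{enumerate}
For the standard lattice, case (a) occurs if and only if $\val(2)\le1$.
\end{thm}

\begin{rmk}
For unimodular lattices over $\Z_p$ with $p$ odd, the law at finite $n$ is essentially contained in \cite{FLR23,FS16}, and we claim no novelty in that case. For lattices that are not unimodular, our results concern the quotient $C(A)$ of $L/(1-A)L$; we do not determine the law of $L/(1-A)L$ itself.
\end{rmk}

\subsection{Organization}

Section \ref{Sec2} recalls Wall's description of isometries by bilinear forms and uses it to define $\lambda_A$. In Section \ref{Sec3} we write Haar measure in these coordinates and show that the law of $X(A)$ is $w_D$ times a function of $\rho$. Computing a volume after prescribing the pairing is an idea used for alternating matrices in \cite[Section 3]{BKLPR15} and for symmetric matrices in \cite{CKLPW15}; Wall's coordinates make it available for the group. Section \ref{Sec4} solves a counting problem over $k$, which we use in Section \ref{Sec5} to find the law of $\rho$ and prove Theorem \ref{thm1a}. Theorem \ref{thm1b} is proved in Section \ref{Sec6}, and Corollary \ref{cor1c} and Theorem \ref{thm1d} in Section \ref{Sec7}.

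\section{Wall forms and skew-symmetric pairings}\label{Sec2}

\subsection{Wall's parametrization}

Let $U$ be a finite-dimensional vector space over a field. We suppose either that $U$ carries a quadratic form $Q$ with polar form $\ip\cdot\cdot$, or that the characteristic is $2$ and $U$ carries only an alternating form $\ip\cdot\cdot$. The forms may be degenerate.

A bilinear form $Y$ on a subspace of $U$ is \emph{compatible} if $Y(x,x)=Q(x)$ in the quadratic case, and if $Y(x,y)+Y(y,x)=\ip xy$ in the alternating case. The latter identity then holds in both cases. Let $\mc W(U)$ be the set of linear maps $T:U^*\to U$ such that
\begin{equation}\label{eq2a}
\ip{T\xi}{T\eta}=\xi(T\eta)+\eta(T\xi)\qquad(\xi,\eta\in U^*)
\end{equation}
and, in the quadratic case, also $Q(T\xi)=\xi(T\xi)$, which implies \eqref{eq2a}. The next lemma is due to Wall \cite{Wal59} for nondegenerate forms; see also \cite{MP21}.

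\begin{lem}\label{lem2a}
\leavevmode
\begin{enumerate}
\item The rules $W=\im T$ and $Y(y,T\xi)=\xi(y)$ define a bijection from $\mc W(U)$ to the set of pairs $(W,Y)$, where $W\subset U$ is a subspace and $Y$ is a nondegenerate compatible form on $W$. If the columns of $E$ are a basis of $W$, and $Y$ also denotes the Gram matrix in this basis, then
\begin{equation}\label{eq2b}
T=EY^{-1}E^\top.
\end{equation}
\item If $\ip\cdot\cdot$ is nondegenerate and is used to identify $U^*$ with $U$, then $T\mapsto1-T$ is a bijection from $\mc W(U)$ to the isometry group of $U$. We write $A(W,Y)=1-T$.
\item In the setting of (b), suppose that $W=W_1\oplus W_2$ and $Y(W_1,W_2)=0$. Then $A(W,Y)=A(W_2,Y|_{W_2})\,A(W_1,Y|_{W_1})$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq2a}, $\ker T$ annihilates $W$, so it is the whole annihilator by dimension. Hence $Y$ is well defined and nondegenerate. The equations defining $\mc W(U)$ say precisely that $Y$ is compatible. Conversely, $Y(y,T\xi)=\xi(y)$ has the unique solution \eqref{eq2b}. This proves (a). Part (b) follows by expanding $Q(z-Tz)$, or $\ip{z-Tz}{z'-Tz'}$.

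For (c), let $T_i$ correspond to $(W_i,Y|_{W_i})$ and write $Tz=x_1+x_2$ with $x_i\in W_i$. For $y\in W_1$ we have $Y(y,x_1)=\ip yz$, so $x_1=T_1z$. For $y\in W_2$ we have $Y(y,x_1)=\ip y{x_1}$, so $Y(y,x_2)=\ip y{z-x_1}$. Thus $x_2=T_2(1-T_1)z$, and $1-T=(1-T_2)(1-T_1)$.
\end{proof}

The maps sending $A(W,Y)$ to $\dim W\bmod2$ and to $\det Y\bmod(K^\times)^2$ are homomorphisms on $\mO(V)$ \cite[Section 2]{MP21}. The kernel of the first is $\SO(V)$, and the second is the spinor norm.

\subsection{The pairing on the cokernel}

\begin{lem}\label{lem2b}
Let $A=A(W,Y)\in\mO(V)$ and $\Lambda=L\cap W$. Then $Y\bmod\cO$ is skew-symmetric on $\Lambda$, with radical $L\cap(1-A)L^\#$. It therefore induces a perfect skew-symmetric pairing $\lambda_A$ on the torsion submodule $M_A$ of $C(A)$, and $C(A)\cong\cO^{\delta(A)}\oplus M_A$.

Computing in a basis of $\Lambda$, we have $A\in\tO(L)$ if and only if $Y^{-1}$ is integral. In that case $|M_A|=|\det Y|$.
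\end{lem}

\begin{proof}
Skew-symmetry holds because $Y(x,y)+Y(y,x)=\ip xy\in\cO$. Since $\Lambda$ is a direct summand of $L$, the map $L^\#\to\Hom(\Lambda,\cO)$ is onto. The identity $Y(y,(1-A)z)=\ip yz$ then gives
$$
(1-A)L^\#=\{x\in W:Y(\Lambda,x)\subset\cO\}.
$$
In a basis of $\Lambda$, this is the lattice spanned by the columns of $Y^{-1}$. All the assertions follow.
\end{proof}

For unimodular $\Z_p$-lattices, $\lambda_A$ is the pairing of \cite[Theorem 5.1]{LY26}. The last assertion shows that the length of $M_A$ has the parity of $\val(\mathrm{sp}(A))$ for $A\in\tO(L)$, which extends \cite[Proposition 9.3]{LY26}.

\begin{lem}\label{lem2c}
Let $M=\cO^r/\Pi\cO^r$, where $\Pi=\mathrm{diag}(\pi^{a_1},\dots,\pi^{a_r})$ and all $a_i\ge1$. Let $Y_1$ be a matrix over $K$ lifting the Gram matrix of a skew-symmetric pairing $\lambda$ on $M$. Then $Y_1\Pi$ is integral, and $\lambda$ is perfect if and only if $Y_1\Pi\in\GL_r(\cO)$.
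\end{lem}

\begin{proof}
Integrality holds because the columns of $\Pi$ vanish in $M$. The nonzero elements of $M$ killed by $\pi$ are the classes of $\pi^{-1}\Pi x$ with $x\in\cO^r$ nonzero modulo $\fp$. Such a class lies in the radical exactly when $Y_1\Pi x\equiv0\pmod\fp$.
\end{proof}

We also record the structure of a finite submodule $D'\subset\bD$. Put $D'_j=\{x\in D':\ord(x)\le j\}$. If $D'\ne0$, then $q$ is even and every element of $k$ is a square. So $D'_j/D'_{j-1}$ is all of $\fp^{-j}/\fp^{1-j}$ when $j\in J(D')$, and it is zero otherwise. The submodule killed by $\pi*$ is $D'_2$. In particular,
\begin{equation}\label{eq2c}
d(D)=\omega+\ve.
\end{equation}

\section{Haar measure and the volume formula}\label{Sec3}

\subsection{Haar measure in Wall coordinates}

Choose a basis of $L$, with Gram matrix $G$. For $A\in\mO(V)$, let $T$ be the matrix of $1-A$ from the dual basis of $L^\#$ to the basis of $L$. In the basis of $L$ we then have $A=1-TG$ and $A^{-1}=1-T^\top G$. The Lie algebra of $\mO(V)$ is $\{\Omega G:\Omega\in\Alt_n(K)\}$. Let $\vol$ be the left Haar measure defined by the invariant top form for which $\Alt_n(\cO)$ has volume $1$. It does not depend on the basis of $L$.

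The compatible forms on a subspace $W$ are an affine space over the alternating forms. Let $dY$ be the translation-invariant measure giving mass $1$ to each coset of the alternating forms that are integral on $L\cap W$. Let $dW$ be the unit mass at $W=V$, together with the $\GL(L)$-invariant measure of total mass $(1-q^{-n})/(1-q^{-1})$ on hyperplanes.

\begin{prop}\label{prop3a}
The set $\{A:\delta(A)\ge2\}$ has measure zero. On its complement,
$$
d\vol=|\det Y|^{1-n}\,dY\,dW,
$$
where the determinant is taken in a basis of $L\cap W$.
\end{prop}

\begin{proof}
The pairs $(W,Y)$ with $W$ of codimension $\delta$ form an analytic manifold of dimension $\delta(n-\delta)+\binom{n-\delta}2=\binom n2-\binom\delta2$. This proves the first assertion.

Let $\delta\le1$. Near a given pair, choose a basis of $L$ whose first $n-\delta$ vectors span $W$. Nearby subspaces are spanned by the columns of $E=\left(\begin{smallmatrix}I\\a\end{smallmatrix}\right)$, with $a$ an integral $\delta\times(n-\delta)$ matrix. The entries of $a$ and the entries $Y_{ij}$ with $i<j$ are local coordinates, in which $dY\,dW$ is the standard measure.

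We have $A^{-1}dA=-\Omega G$ with $\Omega=(1-T^\top G)\,dT$. At $a=0$, the upper left block of $G$ is $Y+Y^\top$, and \eqref{eq2b} gives
$$
1-T^\top G=\begin{pmatrix}-(Y^{-1})^{\top}Y&*\\0&I\end{pmatrix},\qquad
dT=\begin{pmatrix}-Y^{-1}\,dY\,Y^{-1}&Y^{-1}da^\top\\da\,Y^{-1}&0\end{pmatrix}.
$$
So the lower left block of the alternating matrix $\Omega$ is $da\,Y^{-1}$. When $da=0$, the matrix $dY$ is alternating and the upper left block of $\Omega$ is $(Y^{-1})^\top dY\,Y^{-1}$. The Jacobian is therefore block triangular, with absolute value $|\det Y|^{-\delta}|\det Y|^{-(n-\delta-1)}=|\det Y|^{1-n}$.
\end{proof}

\subsection{The volume of an isomorphism class}

Let
$$
\mc K=\{A\in\mO(V):(1-A)L^\#\subset\fp L\},\qquad \mc H=\{g\in\GL(L):\phi g=\phi\}.
$$
The group $\mc K$ is open and normal in $\mO(L)$. Let $U_0$ be the image of $L_0$ in $\bar L=L/\fp L$. It is the kernel of $\bar L\to D/(\fp*D)$, so it has dimension $N_0=n-d(D)$. For $0\le s\le N_0$, let $\mc F_s\subset L_0^s$ be the set of $s$-tuples that are linearly independent in $\bar L$, with its normalized Haar measure.

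\begin{lem}\label{lem3b}
The group $\mc H$ acts transitively on $\mc F_s$. Consequently, if $\bv\in\mc F_s$ is fixed and $g\in\mc H$ is Haar-random, then $g\bv$ is uniform on $\mc F_s$.
\end{lem}

\begin{proof}
Fix $x_1,\dots,x_{d(D)}\in L$ whose images generate $D$. Together with any $\bv\in\mc F_s$, they are independent in $\bar L$ and so extend to a basis of $L$. After subtracting combinations of the $x_i$, the added vectors lie in $L_0$. Any two bases obtained in this way differ by an element of $\mc H$. The second assertion follows because $\mc H$ preserves the measure on $\mc F_s$.
\end{proof}

Let $\mc S\subset\mO(L)$ be a union of cosets of $\mc K$. For $\bv\in\mc F_s$, with span $K\bv$, put
$$
\Theta(\bv)=\int\mathbf 1_{\mc S}\bigl(A(K\bv,Y')\bigr)\,|\det Y'|^{1-n}\,dY'.
$$
Here $Y'$ runs over the nondegenerate compatible forms on $K\bv$ whose Gram matrix in $\bv$ is integral. Let $p_s(\mc S)$ be the average of $\Theta$ over $\mc F_s$.

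\begin{thm}\label{thm3c}
Let $X$ be a triple and put $s=n-\rho(X)$. If $n_D(X)\ne0$ and $s\ge0$, then $s\le N_0$ and
$$
\vol\{A\in\mc S:X(A)\cong X\}=|D|^{-n}\,\frac{(q)_{N_0}}{(q)_s}\,p_s(\mc S)\,w_D(X).
$$
For every other triple the volume is zero.
\end{thm}

\begin{proof}
Write $X=(\delta,M,\lambda)$ and $r=d(M)$. Call $(W,f)$ \emph{admissible} if $W$ has codimension $\delta$ and $f$ is a surjection from $\Lambda=L\cap W$ to $M$ with $\lambda(fx,fx)=\phi(x)$ for all $x\in\Lambda$.

For such a pair, let $\mc Y_f$ be the set of compatible forms on $W$ with $Y(x,y)+\cO=\lambda(fx,fy)$ on $\Lambda$. It is nonempty: in a basis $(x_i)$ of $\Lambda$, take $Y_{ii}=Q(x_i)$, and for $i<j$ take any lift $Y_{ij}$ of $\lambda(fx_i,fx_j)$ and $Y_{ji}=\ip{x_i}{x_j}-Y_{ij}$. So $\mc Y_f$ is a coset of the integral alternating forms.

By Lemma \ref{lem2b}, the isomorphisms from $X(A(W,Y))$ to $X$ correspond to the admissible pairs $(W,f)$ with $Y\in\mc Y_f$. Proposition \ref{prop3a} gives
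\begin{equation}\label{eq3a}
|\Aut(M,\lambda)|\cdot\vol\{A\in\mc S:X(A)\cong X\}=\int\sum_fI(W,f)\,dW,
\end{equation}
where $I(W,f)$ is the integral of $\mathbf 1_{\mc S}(A(W,Y))|\det Y|^{1-n}$ over the nondegenerate $Y\in\mc Y_f$.

We first compute the average of $I$. Choose a basis $(\mathbf x',\mathbf x'')$ of $\Lambda$, consisting of $r$ and $s$ vectors, such that $(\mathbf x'\Pi,\mathbf x'')$ is a basis of $\ker f$, with $\Pi$ as in Lemma \ref{lem2c}. Write $Y\in\mc Y_f$ as
$$
Y=\begin{pmatrix}Y_1&Y_2\\Y_3&Y_4\end{pmatrix}.
$$
Under $dY$ the blocks $Y_1,Y_2,Y_4$ are independent. The block $Y_2$ is a Haar-random integral matrix and determines the integral block $Y_3$. The block $Y_4$ is uniform among the integral compatible forms on $\mathbf x''$. By Lemma \ref{lem2c}, $Y_1\Pi\in\GL_r(\cO)$. Hence $|\det Y_1|=|M|$ and $Y_1^{-1}\equiv0\pmod\fp$, and $Z=-(Y_1\Pi)^{-1}Y_2$ is a Haar-random integral matrix. Put
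$$
\bv=\mathbf x''+\mathbf x'\Pi Z=\mathbf x''-\mathbf x'Y_1^{-1}Y_2.
$$
These vectors lie in $\ker f\subset L_0$, so $\bv\in\mc F_s$. Moreover $Y(\mathbf x',\bv)=0$, and the Gram matrix of $Y$ in $\bv$ is $Y'=Y_4-Y_3Y_1^{-1}Y_2$. Given $Y_1$ and $Y_2$, it is uniform among the integral compatible forms on $\bv$.

We have $|\det Y|=|M||\det Y'|$. By Lemma \ref{lem2a}(c),
$$
A(W,Y)=A(K\bv,Y')\,A(K\mathbf x',Y_1),
$$
and the second factor lies in $\mc K$ by \eqref{eq2b}. Therefore
$$
I(W,f)=|M|^{1-n}\,\bE_Z\,\Theta(\mathbf x''+\mathbf x'\Pi Z).
$$
The group $\mc H$ acts on admissible pairs by $(W,f)\mapsto(gW,fg^{-1})$ and preserves the measure in \eqref{eq3a}. For the translated pair we may use the basis $(g\mathbf x',g\mathbf x'')$. By Lemma \ref{lem3b}, the average of $I$ over every orbit is $|M|^{1-n}p_s(\mc S)$.

It remains to find the total measure of the admissible pairs. Put $C=\cO^\delta\oplus M$, and let $F=(\ell,\tilde f):L\to C$ be a Haar-random homomorphism. If $F$ is surjective, it gives the subspace $W=K\ker\ell$ and the surjection $f=\tilde f|_{\ker\ell}$. Given $\ell$, each $f$ has $|M|^\delta$ extensions $\tilde f$. The surjective maps $\ell$ induce the measure $(1-q^{-1})^\delta\,dW$. So the total measure is
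$$
\frac{|M|^{n-\delta}}{(1-q^{-1})^\delta}\,\bP(F\text{ is surjective and }(W,f)\text{ is admissible}).
$$
For $y\in\bD^\delta$ define $\Psi_y:C\to\bD$ by $\Psi_y(a,x)=a*y+\lambda(x,x)$. A surjective $F$ gives an admissible pair exactly when $\phi=\Psi_yF$ for some $y$. This $y$ is unique and satisfies $\Psi_y(C)=D$. There are $n_D(X)$ elements $y$ with the latter property, and their existence forces $\rho(X)\ge d(D)$, that is, $s\le N_0$.

For each such $y$, the event $\Psi_yF=\phi$ has probability $|D|^{-n}$. Conditionally on it, $F$ is uniform in a coset of $\Hom(L,\ker\Psi_y)$. It thus induces a uniform linear map from $U_0$ to $\ker(C/\fp C\to D/(\fp*D))$, a space of dimension $N_0-s$. By Nakayama's lemma, $F$ is surjective if and only if this map is. That has probability $(q)_{N_0}/(q)_s$ if $s\ge0$, and $0$ otherwise. Substituting in \eqref{eq3a} completes the proof.
\end{proof}

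\section{Rank distributions over the residue field}\label{Sec4}

In this section $U$ is an $N$-dimensional space over $k$ whose radical has dimension $u$. If $\ve=0$, it is a quadratic space of rank $h$ and type $\tau$. If $\ve=1$, then $q$ is even, $\tau=0$, and $U$ is an alternating space of rank $h-1=2m$. We compute the law of the rank of a uniform element of $\mc W(U)$. For nondegenerate $U$, this is the law found by Rudvalis and Shinoda. Put
\begin{equation}\label{eq4a}
\theta_\kappa=q^{-\binom\kappa2-\ve\kappa},\qquad \nu_\kappa=\frac{c_\infty}{2^{1-\ve}}\,\frac{\theta_\kappa}{(q)_\kappa}\qquad(\kappa\ge0).
\end{equation}

\begin{lem}\label{lem4a}
If $I$ is a subspace of the radical, the natural map $\mc W(U)\to\mc W(U/I)$ is surjective with fibers of equal size. Moreover,
$$
|\mc W(U)|=2^{1-\ve}\zeta\,q^{\binom N2+\ve N}.
$$
\end{lem}

\begin{proof}
Suppose that $U=U_1\oplus k$ with the second summand in the radical. Write $T(\xi,x)=(T_1\xi+xa,\ \xi(b)+cx)$, with $a,b\in U_1$ and $c\in k$. Then $T\in\mc W(U)$ if and only if
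$$
T_1\in\mc W(U_1),\qquad \xi(b)=\ip{T_1\xi}a-\xi(a)\ \text{ for all }\xi,\qquad c=Q(a),
$$
the last condition being absent when $\ve=1$. So every $T_1$ has $q^{N-1+\ve}$ preimages. By induction, this proves the first assertion and reduces the second to $u=0$.

We use the standard orders $|\Sp_{2m}(k)|=q^{m(2m+1)}\prod_{i=1}^m(1-q^{-2i})$ and
\begin{equation}\label{eq4b}
|\mO^\pm_{2m}(k)|=\frac{2\,|\Sp_{2m}(k)|}{q^m(q^m\pm1)},
\end{equation}
where the sign denotes the type. If $\ve=1$ or $h$ is even, the formula follows from Lemma \ref{lem2a}(b). Otherwise, embed $U$ as $x^\perp$ in a hyperbolic space of dimension $2m+2$, with $Q(x)\ne0$. By Lemma \ref{lem2a}, $\mc W(U)$ corresponds to the isometries $A$ with $\im(1-A)\subset x^\perp$, that is, to the stabilizer of $x$. By Witt's theorem, the orbit of $x$ has $q^{2m+1}-q^m$ elements. So $|\mc W(U)|=2|\Sp_{2m}(k)|$, as required.
\end{proof}

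Let $\Sigma(U)\subset U\otimes U$ consist of the symmetric tensors if $\ve=0$ and of the alternating tensors if $\ve=1$. Write $Y[\sigma]$ for the value of a bilinear form on a tensor. The differences of compatible forms are the alternating forms if $\ve=0$ and the symmetric forms if $\ve=1$. In both cases their annihilator is $\Sigma(U)$. Fix a compatible form $Y_0$ on $U$ and a nontrivial additive character $\chi$ of $k$, and put
$$
\Phi_U(y)=\sum_{\sigma\in\Sigma(U)}\chi(Y_0[\sigma])\,y^{\rank\sigma}.
$$
This does not depend on $Y_0$. Its coefficients are known in terms of $q$-Krawtchouk polynomials; see \cite{Sch18}. We need the following factored form and prove it directly.

\begin{lem}\label{lem4b}
The polynomial $\Phi_U$ is the polynomial $\Phi$ of \eqref{eq1b}.
\end{lem}

\begin{proof}
Let $U=P\perp U'$, where $P$ is a nondegenerate plane or, if $\ve=0$, a line on which $Q\ne0$. Take $Y_0$ block diagonal and write $\sigma=\left(\begin{smallmatrix}S_1&R\\R^\top&S\end{smallmatrix}\right)$.

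Fix $R$ and $S$, and suppose that $z=Rx\ne0$ for some $x\in\ker S$. Then adding $zw^\top+w'z^\top$ to $S_1$ does not change $\rank\sigma$. If $P$ is a plane, taking $w'=w$ changes $Y_0[\sigma]$ by $\ip zw$. If $P$ is a line, $S_1$ can be changed arbitrarily. In both cases the sum over $S_1$ vanishes.

For the remaining terms, choose a basis in which $S=S_0\oplus0$, with $S_0$ invertible of size $i$. Then $R=(ZS_0,0)$ for a unique $Z\in P^i$, and $\rank\sigma=i+\rank(S_1-ZS_0Z^\top)$. Hence
\begin{equation}\label{eq4c}
\Phi_U(y)=\Phi_P(y)\sum_{S\in\Sigma(U')}g(S_0)\chi(Y_0[S])y^{\rank S},\qquad g(S_0)=\sum_{Z\in P^i}\chi(Y_0[ZS_0Z^\top]).
\end{equation}

If $P$ is a hyperbolic plane, then $g(S_0)=\sum_{a,b\in k^i}\chi(a^\top S_0b)=q^i$. If $P$ is an anisotropic plane, identify it with the quadratic extension of $k$. The argument of $\chi$ is then a nondegenerate Hermitian form in $Z$, and diagonalizing it gives $g(S_0)=(-q)^i$. So for a plane of type $\pm1$,
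\begin{equation}\label{eq4d}
\Phi_U(y)=\Phi_P(y)\,\Phi_{U'}(\pm qy).
\end{equation}
If $\ve=1$, every nondegenerate plane is hyperbolic and $\Phi_P=1-y^2$. If $\ve=0$, summing over the $q+1$ lines of $P$ shows that the linear coefficient of $\Phi_P$ is $\pm q-1$. As $\Phi_P(0)=1$ and $\Phi_P(1)=0$, we get $\Phi_P=(1-y)(1\pm qy)$.

Next let $P$ be a line with form $ax^2$, and let $Q$ vanish on $U'$. Then $\Phi_P=1-y$ and $g(S_0)=\sum_{z\in k^i}\chi(az^\top S_0z)$. We claim that the sum of $g(S_0)$ over all invertible symmetric $S_0$ of size $i$ is $q^i$ times the number of invertible alternating matrices of size $i$.

For even $q$, the map $z\mapsto az^\top S_0z$ is additive, and it is onto unless $S_0$ is alternating. This gives the claim. For odd $q$ and odd $i$, scaling $S_0$ by a nonsquare negates $g(S_0)$, so both sides vanish. For odd $q$ and $i=2j>0$, we have $g(S_0)=\pm q^j$ according to the type of $S_0$. By \eqref{eq4b}, the sum is
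$$
q^j|\GL_{2j}(k)|\bigl(|\mO^+_{2j}(k)|^{-1}-|\mO^-_{2j}(k)|^{-1}\bigr)=q^{2j}\,|\GL_{2j}(k)|/|\Sp_{2j}(k)|,
$$
as claimed. Grouping the tensors $S$ in \eqref{eq4c} by their image, we find $\Phi_U(y)=(1-y)\mathsf A_u(qy)$ in this case.

Finally, the zero form in dimension $u$ gives $\mathsf S_u$ if $\ve=0$ and $\mathsf A_u$ if $\ve=1$. A general $U$ is the orthogonal sum of $m$ planes, all hyperbolic except possibly the last, and one of the spaces just treated. The last plane is anisotropic only when $\tau=-1$. Applying \eqref{eq4d} $m$ times gives \eqref{eq1b}.
\end{proof}

The number of pairs $(W,Y)$ with $\dim W=s$ and $Y$ compatible, possibly degenerate, is
\begin{equation}\label{eq4e}
P_s(U)=\frac{[N]_s}{[s]_s}\,q^{\binom s2+\ve s}=q^{\binom N2+\ve N}\,\frac{(q)_N}{(q)_s}\,\frac{\theta_{N-s}}{(q)_{N-s}}.
\end{equation}

\begin{prop}\label{prop4c}
For $0\le s\le N$, the proportion of these pairs with $Y$ nondegenerate is
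$$
(q)_s\sum_{i=0}^s\frac{(-1)^i\gamma_i}{[N]_i}.
$$
Consequently, a uniform element of $\mc W(U)$ has rank $s$ with probability $\nu_{N-s}\beta_s$.
\end{prop}

\begin{proof}
Let $Y$ be uniform in $\GL_s(k)$ and let $\sigma$ be any tensor of rank $i$. We use the classical evaluation
$$
\bE\,\chi(Y[\sigma])=(-1)^i/[s]_i.
$$
To prove it for $i\ge1$, assume that $Y[\sigma]=Y_{11}+\dots+Y_{ii}$. Average over adding multiples of the other rows to the first. Only the matrices whose first column is $(c,0,\dots,0)^\top$ survive. The sum over $c\ne0$ contributes $-1/(q^s-1)$, and the lower right block is uniform in $\GL_{s-1}(k)$. Now use induction.

By Fourier inversion, the proportion of nondegenerate forms among the compatible forms on a given $W$ is
$$
(q)_s\sum_{\sigma\in\Sigma(W)}\frac{(-1)^{\rank\sigma}\chi(Y_0[\sigma])}{[s]_{\rank\sigma}}.
$$
A tensor of rank $i\le s$ in $\Sigma(U)$ lies in $\Sigma(W)$ exactly when $W$ contains its image. This holds for a proportion $[s]_i/[N]_i$ of the subspaces $W$. Averaging over $W$ and using Lemma \ref{lem4b} proves the first assertion. The second follows from Lemma \ref{lem2a}(a), \eqref{eq4e} and Lemma \ref{lem4a}.
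\end{proof}

\section{The exact distribution}\label{Sec5}

\subsection{Reduction of an isometry}

We first make $U_0$ into a space of the kind studied in Section \ref{Sec4}. The kernel of $L_0\to U_0$ consists of the vectors $\pi x$ with $\phi(x)\in D_2$. They are orthogonal to $L$ modulo $\fp$, and $Q(\pi x)\in\fp$ exactly when $\phi(x)\in D_1$.

If $\ve=0$, it follows that $Q\bmod\fp$ descends to a quadratic form of rank $h$ and type $\tau$ on $U_0$. If $\ve=1$, then $Q\bmod\fp$ maps this kernel additively onto $k$. It is therefore equidistributed on each fiber of $L_0\to U_0$. In this case we give $U_0$ only its polar form, which is alternating of rank $h-1$; in particular $h$ is odd.

\begin{lem}\label{lem5a}
For each coset $\mc C$ there are a $t$-dimensional subspace $I$ of the radical of $U_0$ and a map $\mc C\to\mc W(U_0/I)$, $A\mapsto T_A$, induced by $1-A$, such that
$$
d(C(A))=n-t-\rank T_A.
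$$
\end{lem}

\begin{proof}
The lattice $L'=\{z\in L^\#:(1-A)z\in L\}$ contains $L$, is independent of $A\in\mc C$, and has $d(L^\#/L')=t$. We have $C(A)=L/(1-A)L'$. For $z\in L'$,
\begin{equation}\label{eq5a}
Q((1-A)z)=\ip{(1-A)z}z\in\cO,
\end{equation}
so $(1-A)L'\subset L_0$.

Let $I\subset U_0$ be the image of $(1-A)(L'\cap\fp L^\#)$. It is independent of $A\in\mc C$, since the difference of two elements of $\mc C$ maps $L^\#$ into $L$. By the definition of $L'$, it is isomorphic to $(L'\cap\fp L^\#)/\fp L'$, which has dimension $t$. If $z\in L'\cap\fp L^\#$ and $z'\in L'$, then
$$
\ip{(1-A)z}{z'}=-\ip z{A^{-1}(1-A)z'}\in\fp.
$$
Together with \eqref{eq5a}, this shows that $I$ is orthogonal to $\bar L$ and lies in the radical of $U_0$. It also shows that the image of $L'$ in $L^\#/\fp L^\#=\bar L^*$ annihilates $I$. That image has dimension $n-t$, so it equals $(\bar L/I)^*$.

Thus $1-A$ induces a map $T_A:(\bar L/I)^*\to\bar L/I$ with cokernel $C(A)/\fp C(A)$ and image in $U_0/I$. By \eqref{eq5a}, it satisfies \eqref{eq2a}. So its kernel is the annihilator of its image, and it factors through $(U_0/I)^*$. Using \eqref{eq5a} again, $T_A\in\mc W(U_0/I)$.
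\end{proof}

By \eqref{eq2c}, the space $U_0/I$ has dimension $N$, and its radical has dimension $u$.

\begin{lem}\label{lem5b}
\leavevmode
\begin{enumerate}
\item The map $A\mapsto T_A$ induces a bijection $\tO(L)/\mc K\to\mc W(U_0)$. If the coset $\mc S$ corresponds to an element of rank $s$, then $p_s(\mc S)=1/P_s(U_0)$.
\item If $A$ is Haar-random in $\mc C$, then $T_A$ is uniform on $\mc W(U_0/I)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $A,A'\in\tO(L)$, the equality $T_A=T_{A'}$ means that $(A-A')L^\#\subset\fp L$, that is, $A^{-1}A'\in\mc K$. This gives injectivity.

Let $\bv\in\mc F_s$ be uniform, and let $Y'$ be uniform among the integral compatible forms on $\bv$. Their reduction $(\bar W,\bar Y)$ is uniform among the $P_s(U_0)$ pairs counted in \eqref{eq4e}. When $\ve=1$, this uses the equidistribution of $Q\bmod\fp$ noted above. By Lemma \ref{lem2b}, the pair $(K\bv,Y')$ defines an element $A$ of $\tO(L)$ exactly when $\bar Y$ is nondegenerate. In that case $|\det Y'|=1$, and $T_A$ corresponds to $(\bar W,\bar Y)$ by \eqref{eq2b}. This proves both surjectivity and the value of $p_s(\mc S)$.

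For (b), write $A=gA_0$ with $A_0\in\mc C$ fixed and $g\in\tO(L)$ Haar-random. By (a) and Lemma \ref{lem4a}, the image $T'$ of $T_g$ in $\mc W(U_0/I)$ is uniform. Since $A_0$ preserves $L'$ and $L^\#$, it induces an automorphism $\bar A_0$ of $(\bar L/I)^*$. The identity $1-A=(1-A_0)+(1-g)A_0$ gives
$$
T_A=T_{A_0}+T'\bar A_0.
$$
So $T'\mapsto T_A$ is an injection of the finite set $\mc W(U_0/I)$ into itself, and hence a bijection.
\end{proof}

\subsection{The mass formula}

\begin{prop}\label{prop5c}
For $\kappa\ge0$, let $S_\kappa$ be the sum of $w_D(X)$ over the triples with $\rho(X)=d(D)+\kappa$. Then
$$
S_\kappa=2^{d(D)}|D|\,\frac{\theta_\kappa}{(q)_\kappa}.
$$
If $D\ne0$, each value of $\delta$ contributes half of $S_\kappa$.
\end{prop}

\begin{proof}
The statement depends only on $D$. We may therefore add to $L$ orthogonally $\kappa+1$ copies of the ring of integers of the unramified quadratic extension of $K$, with its norm form. Then $N_0\ge\kappa$. If $\ve=0$, the space $U_0$ now has an anisotropic plane as an orthogonal summand, so it has a basis of vectors with $Q\ne0$. For either value of $\ve$, it follows that $U_0$ has a compatible form whose Gram matrix is triangular with nonzero diagonal. Its leading blocks show that $\mc W(U_0)$ has elements of every rank from $0$ to $N_0$.

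Let $\mc S$ be a coset of $\mc K$ corresponding to an element of rank $s=N_0-\kappa$. On $\mc S$ we have $\rho=d(D)+\kappa$. Summing Theorem \ref{thm3c} over $X$, and using Lemma \ref{lem5b}(a) and \eqref{eq4e}, we obtain
$$
\vol(\mc K)=|D|^{-n}q^{-\binom{N_0}2-\ve N_0}\,\frac{(q)_\kappa}{\theta_\kappa}\,S_\kappa.
$$
The same holds with $0$ in place of $\kappa$, so $S_\kappa=S_0\theta_\kappa/(q)_\kappa$.

If $D\ne0$, choose $x\in L$ with $Q(x)\notin\cO$. The reflection $z\mapsto z-\ip zxx/Q(x)$ lies in $\mc K$, and multiplication by it changes the parity of $\delta$. So each value of $\delta$ accounts for half the volume of $\mc S$, and hence for half of $S_\kappa$.

It remains to show that $S_0=2^{d(D)}|D|$. This is clear for $D=0$. Otherwise we compute the contribution of $\delta=1$. If $d(D)=1$, then $M=0$ and $n_D(X)=|D|(1-q^{-1})$, so the contribution is $|D|$.

If $d(D)=2$, then $M=\cO/\fp^j$ for some $j\ge1$. A perfect pairing on $M$ is given by an element $x=\lambda(1,1)\in\bD$ with $\ord(x)=j$. We have $n_D(X)=|D|(1-q^{-1})$ if $x\in D\setminus\pi^2D$, and $n_D(X)=0$ otherwise. As $|\Aut M|=q^j(1-q^{-1})$, the contribution is
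$$
\frac{|D|}{1-q^{-1}}\sum_{x\in D\setminus\pi^2D}q^{-\ord(x)}.
$$
Multiplication by $\pi^2$ maps $D\setminus D_2$ onto $\pi^2D\setminus\{0\}$. It is $q^2$-to-one and lowers $\ord$ by $2$, so $q^{-\ord(x)}$ has the same sum over these two sets. The displayed sum therefore equals the sum over $D_2\setminus\{0\}$, which is $(q-1)/q+(q^2-q)/q^2$. The contribution is $2|D|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1a}]
The function $\mu_D$ vanishes when $\rho<d(D)$. By Proposition \ref{prop5c} and \eqref{eq2c},
\begin{equation}\label{eq5b}
\mu_D\{\rho=d(D)+\kappa\}=\nu_\kappa.
\end{equation}
Euler's identities
$$
\sum_{\kappa\ge0}\frac{q^{-\binom\kappa2}z^\kappa}{(q)_\kappa}=\prod_{i\ge0}(1+zq^{-i}),\qquad \prod_{i\ge1}(1+q^{-i})=\frac1{c_\infty},
$$
with $z=q^{-\ve}$, give $\sum\nu_\kappa=1$. If $D\ne0$, the rest of (a) is part of Proposition \ref{prop5c}. If $D=0$, the pairings that occur are alternating, so $\delta\equiv\kappa\pmod2$, and we take $z=-1$.

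By Proposition \ref{prop3a}, $\delta(A)\le1$ almost surely. By Theorem \ref{thm3c} with $\mc S=\mc C$, there are numbers $a_\rho$ such that $\bP(X(A)\cong X)=\mu_D(X)a_{\rho(X)}$ for all $X$. By \eqref{eq5b}, the event $\rho(X(A))=d(D)+\kappa$ has probability $\nu_\kappa a_{d(D)+\kappa}$. By Lemma \ref{lem5a}, it is the event $\rank T_A=N-\kappa$. Lemma \ref{lem5b}(b) and Proposition \ref{prop4c} show that this has probability $\nu_\kappa\beta_{N-\kappa}$. Hence $a_\rho=\beta_{n-t-\rho}$, which proves (b).

If $Q(x)\notin\fp$ for some $x\in L$, the reflection in $x$ lies in $\tO(L)$. Multiplication by it preserves $\mc C$ and changes the parity of $\delta$. This proves (c).
\end{proof}

\section{The rate of convergence}\label{Sec6}

Write $\|F\|$ for the sum of the absolute values of the coefficients of a polynomial $F$. We express the total variation distance through $\|\Phi(q^\ve y)\|$, and then estimate this norm from the factorization \eqref{eq1b}.

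\begin{proof}[Proof of Theorem \ref{thm1b}]
Put $x_\kappa=\beta_{N-\kappa}$ for $\kappa\ge0$. By Theorem \ref{thm1a} and \eqref{eq5b},
\begin{equation}\label{eq6a}
2\,\dTV(X(A),\mu_D)=\sum_{\kappa\ge0}\nu_\kappa|x_\kappa-1|,\qquad \sum_{\kappa\ge0}\nu_\kappa x_\kappa=1.
\end{equation}
If $D\ne0$, then $\delta$ is uniform and independent of $\rho$ under both laws, by Proposition \ref{prop5c}. This proves the last assertion of the theorem.

We have $\nu_\kappa\asymp\theta_\kappa$, $\theta_{\kappa+1}\le\theta_\kappa$ and $\sum_{j>\kappa}\theta_j\le2\theta_{\kappa+1}$. Let
$$
\Delta=\sum_{\kappa\ge0}\theta_{\kappa+1}|x_\kappa-x_{\kappa+1}|.
$$
The triangle inequality gives $\Delta\le2\sum\theta_\kappa|x_\kappa-1|$. In the other direction, since $1$ is the mean of the $x_\kappa$,
$$
\sum_\kappa\nu_\kappa|x_\kappa-1|\le2\sum_\kappa\nu_\kappa|x_\kappa-x_0|\le2\sum_\kappa|x_\kappa-x_{\kappa+1}|\sum_{j>\kappa}\nu_j\ll\Delta.
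$$
Thus the distance is $\asymp\Delta$. In \eqref{eq1c} we have $(q)_N/(c_\infty\zeta)\asymp1$, so
$$
|x_\kappa-x_{\kappa+1}|\asymp|\gamma_{N-\kappa}|\,q^{\binom{\kappa+1}2-\binom{N+1}2}\qquad(0\le\kappa\le N),
$$
and the later differences vanish. As $N+\ve=h+u$, it follows that
\begin{equation}\label{eq6b}
\Delta\asymp q^{-\binom{N+1}2}\sum_{i=0}^N|\gamma_i|\,q^{-\ve(N-i+1)}=q^{-\binom{h+u+1}2}\,\|\Phi(q^\ve y)\|.
\end{equation}

The norm $\|\cdot\|$ is submultiplicative, and it is at least the absolute value of the leading coefficient. For each factor of $\Phi(q^\ve y)$ in \eqref{eq1b}, consider the ratio of these two quantities. It is at most $2$ for the linear factors, of which there are at most two. It is $1+q^{-2i}$ for $1-q^{2i}y^2$. It is at most $1/c_\infty$ for the factor $\mathsf S_u$ or $\mathsf A_u$, because a proportion at least $c_\infty$ of the matrices have maximal rank. The product of these ratios is bounded. So $\|\Phi(q^\ve y)\|$ has the order of its leading coefficient, namely
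$$
q^{m^2+mu+\binom{u+1}2}\quad(h=2m),\qquad q^{m(m+1)+2(m+1)\lfloor u/2\rfloor+\binom u2}\quad(h=2m+1).
$$
Substituting in \eqref{eq6b} and using $\binom{h+u+1}2=\binom{h+1}2+hu+\binom{u+1}2$ gives $\Delta\asymp q^{-e}$.
\end{proof}

\section{Underlying modules and linearization}\label{Sec7}

\subsection{Forgetting the pairing}

For a finitely generated module $C$, write $\mu_D(C)$ for the mass of the triples with $\cO^\delta\oplus M\cong C$. The M\"obius function of the lattice of submodules of $D$ takes the values $\mathfrak m(D',D)=1,-1,q$ when $D/D'\cong0,k,k^2$ respectively, and it vanishes otherwise.

\begin{prop}\label{prop7a}
Let $M=\bigoplus_{j\ge1}(\cO/\fp^j)^{r_j}$ be finite and let $\delta\in\{0,1\}$. Then
$$
\mu_D(\cO^\delta\oplus M)=\frac{c_\infty\prod_jc_{r_j}}{2^{1+\omega}|D|}\cdot\frac{|M|^{1-\delta}\,|{\wedge^2M}|}{(1-q^{-1})^\delta|\Aut M|}\sum_{D'}\mathfrak m(D',D)\,|D'|^\delta\prod_j|D'_j|^{r_j},
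$$
where $D'$ runs over the submodules of $D$ such that $J(D')$ contains every $j$ for which $r_j$ is odd.
\end{prop}

\begin{proof}
By the orbit-stabilizer formula, we must count the pairs $(\lambda,y)$ with $\lambda$ perfect and $D_\lambda+\cO*y=D$. By M\"obius inversion, it suffices to count those with $D_\lambda\subset D'$ and $y\in(D')^\delta$.

A skew-symmetric pairing has $D_\lambda\subset D'$ exactly when the diagonal entries of its Gram matrix lie in $D'$. There are $|{\wedge^2M}|\prod_j|D'_j|^{r_j}$ such pairings. For a uniform one, the matrix $Y_1\Pi\bmod\fp$ of Lemma \ref{lem2c} is block triangular, with independent diagonal blocks of sizes $r_j$. The $j$-th block is a uniform symmetric matrix if $j\in J(D')$ and a uniform alternating matrix otherwise. It is invertible with probability $c_{r_j}$, unless it is alternating of odd size, in which case it is singular.
\end{proof}

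Suppose now that $J(D)=\{1\}$, so that $|D|=q$. Then only $r_1$ can be odd. Let $C=\cO^\delta\oplus M$ with $M$ square. The sum over $D'$ is $q^{d(C)}-1$ for $C$ and $q^{d(C)+1}$ for $k\oplus C$. We also have
$$
\frac{|\Aut(k\oplus M)|}{|\Aut M|}=q^{2d(M)+1}(1-q^{-r_1-1}),\qquad \frac{c_{r_1+1}}{c_{r_1}}=1-q^{-r_1-1},\qquad \frac{|{\wedge^2(k\oplus M)}|}{|{\wedge^2M}|}=q^{d(M)}.
$$
Comparing with the case $D=0$ gives
\begin{equation}\label{eq7a}
\mu_D(C)=\frac{q^{d(C)}-1}{2q}\,\mu_0(C),\qquad \mu_D(k\oplus C)=\frac12\,\mu_0(C).
\end{equation}
Here $2\mu_0(C)=c_\infty(1-q^{-1})^{-\delta}|M|^{1-\delta}/|\Sp(M)|$, where $\Sp(M)$ is the automorphism group of a perfect alternating pairing on $M$. For $\cO=\Z_2$, the restriction of $2\mu_D$ to modules of rank $\delta$ is thus the law $\mu_{2,\delta}$ of \cite[Theorem 1.4(c)]{LY26}.

\begin{proof}[Proof of Corollary \ref{cor1c}]
For the standard lattice $\Z_2^n$ we have $J(D)=\{1\}$ and $t=0$. The space $U_0$ consists of the vectors of even weight in $\mathbb F_2^n$, and $Q$ is half the weight. The radical of its polar form is zero for odd $n$ and is spanned by $(1,\dots,1)$ for even $n$. On this vector $Q$ vanishes exactly when $4\mid n$. This gives $u$ and $h$. The type is the sign of
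$$
\sum_{x\in U_0}(-1)^{Q(x)}=\operatorname{Re}\bigl((1+\sqrt{-1})^n\bigr).
$$
The exact formula now follows from Theorem \ref{thm1a} and \eqref{eq7a}.

The factor $\beta_{n-d(C)}$ depends only on the underlying module, so forgetting the pairing does not change the total variation distance. In Theorem \ref{thm1b}, $e$ equals $(n^2-1)/4$ for odd $n$, $n^2/4$ for $n\equiv2\pmod4$, and $n^2/4-1$ for $4\mid n$.
\end{proof}

\begin{rmk}
For $n=4$ we get $\Phi(y)=(1-y)(1-2y)^2$. The cokernel then has $1,2,3,4$ generators with probabilities $\frac6{24},\frac{11}{24},\frac6{24},\frac1{24}$. This agrees with a direct count, since $\mO_4(\Z_2)$ reduces modulo $2$ onto the permutation matrices and the number of generators is the number of cycles.
\end{rmk}

\subsection{The corrected linear model}

The following lemma is \cite[Theorems 3.9 and 3.11]{BKLPR15} when $\cO=\Z_p$. We deduce the general case from Theorem \ref{thm1a}.

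\begin{lem}\label{lem7b}
Let $n\equiv\delta\pmod2$ run through the ranks in Theorem \ref{thm1d}, where $\delta\in\{0,1\}$. For Haar-random $B'\in\Alt_n(\cO)$ and every module $C$ of rank $\delta$, we have $\bP(\cok B'\cong C)\to2\mu_0(C)$.
\end{lem}

\begin{proof}
Fix $n$ and $j\ge1$. Rescale the form on $L$ so that $Q(x)=x^\top G_0x$ with $G_0\equiv0\pmod{\fp^j}$. With $T$ as in Section \ref{Sec3}, the map $A\mapsto T\bmod\fp^j$ is then a homomorphism $\tO(L)\to\Alt_n(\cO/\fp^j)$. It is onto, because $T=B'(1+G_0B')^{-1}$ satisfies $Q(T\xi)=\xi(T\xi)$ for every $B'\in\Alt_n(\cO)$. So $\cok B'$ and $C(A)$ have the same law modulo $\fp^j$.

The rescaled lattice has $D=0$ and $h=0$. By Theorem \ref{thm1a}, the law of $C(A)$ does not depend on $j$, so it is the law of $\cok B'$. The compatible forms on $U_0$ are the alternating ones, and $\zeta=1/2$. Thus Proposition \ref{prop4c} gives
$$
\beta_s=\frac{2\,(q)_n\,c_s}{c_\infty\,(q)_s}\qquad(s\text{ even}).
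$$
If $\mu_0(C)\ne0$, then $s=n-d(C)$ is even, and $\beta_s\to2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1d}]
Let $\delta\in\{0,1\}$ be the parity of the ranks. Let $\mc E$ be the set of triples $(\delta,M,\lambda)$ with $M$ of even length. By Lemma \ref{lem2b}, the law of $X(A)$ on $\mc G(L)$ is its law on $\tO(L)$ conditioned on $\mc E$. Since $h\ge1$, Theorem \ref{thm1b} shows that it converges to $\mu_D(\,\cdot\mid\mc E)$, provided that $\mu_D(\mc E)>0$.

In case (a) we have $J(D)\subset\{1\}$. If $D=0$, then $\mu_0(\mc E)=1/2$ and $\mathfrak g(L)$ is identified with $\Alt_n(\cO)$, so Lemma \ref{lem7b} applies.

Let $J(D)=\{1\}$. By \eqref{eq7a}, $\mu_D(\mc E)=1/4$, and the limiting probability of a module $C$ of rank $\delta$ is $2\mu_0(C)(q^{d(C)}-1)/q$. On the other side, $L_0$ is the kernel of a nonzero functional $\ell:L\to k$. So $B$ is distributed as $B'$ conditioned on $\ell B'=0$, an event of probability $q^{1-n}$. Given $\cok B'\cong C$, the functionals killing $B'$ form a uniform subspace of $\bar L^*$ of dimension $d(C)$, by $\GL(L)$-invariance. Hence
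$$
\bP(L/BL^\#\cong C)=q^{n-1}\,\frac{q^{d(C)}-1}{q^n-1}\,\bP(\cok B'\cong C),
$$
which has the same limit by Lemma \ref{lem7b}.

In case (b), the largest element $j_0$ of $J(D)$ is at least $2$. For each $j\in J(D)$ choose $x_j\in D$ with $\ord(x_j)=j$. These elements generate $D$. Give $M=\bigoplus_{j\in J(D)}\cO/\fp^j$ the diagonal pairing with entries $x_j$. If $M$ has odd length, then $J(D)$ contains an odd number and hence contains $1$; in that case add a second copy of the summand with $j=1$. The resulting triple lies in $\mc E$ and has $D_\lambda=D$, so its mass is positive. The summand $\cO/\fp^{j_0}$ occurs once, so $M$ is not square. The torsion of the cokernel of an alternating matrix is always square, which proves (b).

For the standard lattice, the least valuation of a value of $Q$ is $-\val(2)$. This gives the last assertion.
\end{proof}

\end{document}
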